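# Gravitating dyons and the Lue–Weinberg bifurcation: existence theorems and the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the gravitating dyons of the Georgi–Glashow model end, for a heavy Higgs boson, in an extremal black hole with non-abelian hair. We construct these black holes and find the exact range of the couplings $a=8\pi Gv^2<2$ and $b=(M_H/2M_W)^2>1$ in which they exist. Their horizon is electrically neutral. For charges $Q\le 2/3$ we prove that a Reissner–Nordström ending is impossible below $a=2-1/[2(1+Q^2)]$. We prove that the hairy ending occurs for $b\ge41$, and already for $b\ge27$ if $Q\ge1/2$. For large $b$, regular dyons exist if and only if $a<a_*(b)$, where $a_*(b)$ is independent of the charge and $a_*(b)-1$ is of order $b^{-1/3}$.

## I. Introduction

The Georgi–Glashow model contains magnetic monopoles [1] and dyons [2]. With gravity included, numerical integration shows that they survive only up to a critical value of $a=8\pi Gv^2=2\alpha^2$, where the metric develops a degenerate horizon [3–6].

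Lue and Weinberg [7] found two kinds of critical monopole, depending on $b=(M_H/2M_W)^2$. For small $b$ the exterior is an extremal Reissner–Nordström (RN) solution. For large $b$ it is an extremal black hole with non-abelian (NA) hair. A power-law expansion at the horizon places the transition at $a=3/2$ [7,8].

Brihaye, Grard and Hoorelbeke [9] extended the numerical study to dyons. They observed that the NA type persists, that it sets in at lower $b$ when the charge $Q$ grows, and that the critical line appears not to move with $Q$. They left open the charge dependence of the transition coupling.

The existence proofs known to us concern other regimes: dyons in flat space [10], monopoles with $b=0$ and weak gravity [11], and magnetic solutions with $b=\infty$, extremal black holes included [4]. Two local computations are closely related to ours. The magnetic degenerate horizons were listed in [4,7]. The value

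$$\hat a(Q)=2-\frac1{2(1+Q^2)}$$

was obtained in [6], by linearizing at the RN horizon, as the coupling where dyonic black holes attain their largest radius.

Here we prove the Lue–Weinberg phenomenon for dyons, at finite Higgs mass and strong gravity, without assuming any expansion at the horizon. We also prove that the critical line is exactly independent of the charge when $b$ is large.

## II. The equations

We use the ansatz of [9], with gauge functions $K,J$, Higgs function $H$ and metric

$$ds^2=-A^2N\,dt^2+N^{-1}dx^2+x^2d\Omega^2 .$$

Put $N=1-m/x$, $n=xN$, $q=x^2J'/A$ and $B=J/(A\sqrt N)$. The field equations are

$$m'=a(U+NT),\qquad A'=aTA/x, \tag{1}$$

$$(ANK')'=AKV,\qquad (x^2ANH')'=2AH\,[K^2-bx^2(1-H^2)],\qquad q'=\frac{2JK^2}{AN}, \tag{2}$$

where

$$T=K'^2+\frac{x^2H'^2}{2}+\frac{q'^2}{4K^2},\qquad V=\frac{K^2-1}{x^2}+H^2-B^2,$$

$$U=U_e+K^2H^2+U_v,\qquad U_e=\frac{(1-K^2)^2+q^2}{2x^2},\qquad U_v=\frac b2x^2(1-H^2)^2 .$$

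At infinity $(A,K,H,q,J,m)\to(1,0,1,Q,J_\infty,2M)$.

Throughout, $b>1$, $s=b^{-1/2}$ and $\theta=1-s^2$. Solutions are considered for $0<a<2$. The letters $c,C$ denote positive constants.

We consider solutions on $(x_1,\infty)$ with $N>0$ and $m(x_1+)=x_1\ge0$. Such a solution is

- *nodeless* if $K>0$, $0\le H\le1$ and $J,q\ge0$;
- *regular* if $x_1=0$, with $K-1,\,q,\,1-N=O(x^2)$ and $H,\,J,\,K',\,xH'=O(x)$;
- an *NA black hole* if it is nodeless, $x_1>0$ and $N=O((x-x_1)^2)$.

The extremal RN solution has $K=0$, $H=A=1$, $N=(1-x_0/x)^2$ and $J=Q(1/x_0-1/x)$, with $M=x_0=\alpha\sqrt{1+Q^2}$.

### A. The potential

In the variables $(K^2,q,H^2)$, $T$ is convex and $U$ is a strictly convex quadratic polynomial. (Convexity in a squared amplitude is a familiar device [12].) Minimizing over $H^2$ gives

$$U\ge \frac{q^2}{2x^2}+(1-x^{-2})K^2 . \tag{3}$$

Minimizing over all fields gives

$$U_{\min}(x)=\frac{x^2}{2s^2},\qquad \frac1\theta\Big(1-\frac{x^2}2-\frac{s^2}{2x^2}\Big),\qquad \frac1{2x^2} \tag{4}$$

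on $[0,s]$, $[s,1]$ and $[1,\infty)$ respectively. Thus $\max U_{\min}=1/(1+s)$ and $\int_0^\infty U_{\min}=4/[3(1+s)]$.

For $1+s\le a<2$ define

$$K_*^2=\frac1a\left(1-\sqrt{\frac{b(a-1)^2-1}{b-1}}\right),\qquad x_*^2=1-\theta K_*^2,\qquad H_*^2=\frac{1-K_*^2}{x_*^2}. \tag{5}$$

These are the magnetic horizon values of [4,7]. The fields $(K_*,0,H_*)$ minimize $U$ at $x_*$, where $aU_{\min}=1$. Also $x_*^2=\alpha^2(1-\theta K_*^4)<\alpha^2$.

### B. Configurations

As in [13], we regard the mass as a functional of the matter fields. A *configuration* consists of $x_1\ge0$ and locally absolutely continuous $K,q,H,m$ on $(x_1,\infty)$. We require that $m$ be bounded, satisfy the first equation (1), and obey $x_1\le m<x$. The quotient $q'^2/K^2$ is read as $0$ where $q'=0$. With $A=\exp(-a\int_x^\infty T\,dy/y)$ we have

$$An=\int_{x_1}^xA(1-aU)\,dy. \tag{6}$$

For two sets of data, the second marked by a tilde, the differences satisfy

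$$(\tilde A\,\Delta n)'=-\tilde A\,[\Delta(aU)+N\Delta(aT)],\qquad (A\,\Delta n)'=-A\,[\Delta(aU)+\tilde N\Delta(aT)]. \tag{7}$$

By (3), for $x>1$,

$$m'\ge\frac{\alpha^2q^2}{x^2}+a\sqrt{N(1-x^{-2})}\;|q'|. \tag{8}$$

Hence $Q=q(\infty)$ exists. Finiteness of $m(\infty)$ also gives $K\to0$ and $H^2\to1$. Moreover

$$M>\frac{1+s}2\int_0^\infty U_{\min}=\frac23\qquad\text{if } a\ge1+s. \tag{9}$$

**Lemma 1.** Suppose that $m_0$ is bounded and right-continuous, $x_1\le m_0<x$, and $dm_0\ge a\,[U+(1-m_0/x)T]\,dx$. Then the same fields form a configuration with $m\le m_0$.

*Proof.* Define $n$ by (6). Since $d[A(x-m_0)]\le A(1-aU)\,dx$ and $A$ is nondecreasing, $0<x-m_0\le n\le x-x_1$. ∎

In particular, lowering $a$, $U$ or $T$ preserves configurations and does not raise the mass. Define

$$a_*(b)=\sup\{a>0:\ \text{there is a configuration with } x_1=0\}.$$

By Lemma 1 we may take $q\equiv0$ here, so $a_*$ does not involve the charge. It is nonincreasing in $b$, and such configurations exist for every $a<a_*$.

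### C. Autonomous form

Following [4,6], put $\rho=\sqrt N$ and $d\tau=dx/(x\rho)$, and let a dot denote $d/d\tau$. Set

$$\lambda=\frac{d\ln(A\rho)}{d\tau},\qquad X=\frac{K-1}x,\qquad Y=\rho K',\qquad Z=\frac qx,$$

$$\Theta=NT=Y^2+K^2B^2+\tfrac12\dot H^2,\qquad G=Y^2+K^2B^2+U_e-U_v .$$

Then (1) and (2) give

$$\begin{aligned}
&\dot x=\rho x,\qquad \dot X=Y-\rho X,\qquad \dot Y=-\lambda Y+xKV,\\
&\dot Z=2K^2B-\rho Z,\qquad \dot B=Z-\lambda B,\\
&\ddot H=-(\lambda+\rho)\dot H+2H[K^2-bx^2(1-H^2)],\\
&\dot\rho=\rho\lambda-a\Theta,\qquad \dot\lambda=-\lambda^2-\rho\lambda+aG,
\end{aligned} \tag{10}$$

together with

$$2\dot\rho=1-\rho^2-a(U+\Theta). \tag{11}$$

The Komar mass $k=xA\rho\lambda=\frac12xA(1-N-aU+a\Theta)$ satisfies

$$k'=aAG,\qquad (A^2N)'=2Ak/x^2,\qquad k(\infty)=M. \tag{12}$$

## III. Gravitating dyons

### A. Results

**Theorem 1 (extremal black holes).**

(a) An NA black hole requires $a\ge1+s$. Its horizon lies at $x_*$, and there $(K,H,q,J)\to(K_*,H_*,0,0)$, whatever the total charge.

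(b) Let $1+s\le a<2$. For each $\omega\in[0,1)$ with $a<6/(4-\omega^2)$ there is an NA black hole with $J_\infty=\omega$. For each $Q\in[0,2/3]$ with $a<\hat a(Q)$ there is one with charge $Q$. These black holes satisfy $M<\alpha\sqrt{1+Q^2}$.

Letting $\omega$ approach $1$, we see that for $a<2$ an NA black hole exists if and only if $a\ge1+1/\sqrt b$.

**Theorem 2 (critical solutions).** Let $0\le Q\le2/3$.

(a) Take regular nodeless solutions with $a_j\to a\in(0,2)$, $Q_j\to Q$, bounded masses and $\min N_j\to0$. A subsequence converges, locally smoothly outside a degenerate horizon, to a solution of charge $Q$ of one of two types:

- the extremal RN solution, in which case $a\ge\hat a(Q)$;
- an NA black hole, in which case $q_j,J_j\to0$ uniformly on $[0,x_*]$.

(b) If $a_*(b)<\hat a(Q)$, such a sequence exists with $Q_j=Q$, and its limit is an NA black hole. This holds whenever $b\ge41$, and whenever $b\ge27$ and $Q\ge1/2$.

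**Theorem 3 (critical line).**

(a) Every regular solution, of any charge and with or without nodes, satisfies $a(1+\min N)\le a_*(b)$. For large $b$,

$$1+c\,b^{-1/3}\le a_*(b)\le\frac1{1-(2/b)^{1/3}} .$$

(b) There is an absolute constant $b_0$ such that the following holds for $b\ge b_0$. For each $\omega\in[0,1)$, a regular nodeless solution with $J_\infty=\omega$ exists if and only if $a<a_*(b)$. The same is true for each prescribed $Q\in[0,2/3]$ when $a\ge1+s$. As $a\uparrow a_*(b)$, the solutions constructed with charge $Q$ converge along a subsequence to an NA black hole.

### B. The inner boundary

**Lemma 2.**

(a) Suppose a nodeless solution is defined for $|\tau-\tau_0|\le4$, with $x\le\alpha R$ there. Then $\lambda$ and $\alpha(X,Y,Z,B,\dot H)$ are bounded at $\tau_0$ in terms of $R$ and $b$.

(b) A nodeless solution with $x_1=0$ is regular. There are $x_c$ and $C$, depending only on $b$, such that $N\ge1/2$ and $m'\le Cx^2/\alpha^2$ for $x\le\alpha x_c$.

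*Proof.* In the variables $x/\alpha$ and $\alpha(X,Y,Z,B,H)$, the system is polynomial and depends polynomially on $\alpha$. All estimates below are meant in these variables, and are uniform for $\alpha\in[0,1]$. We shrink the $\tau$-interval when necessary.

(a) Since $0<\rho\le1$, Eq. (11) bounds $\int a(U+\Theta)\,d\tau$, and hence $\int a|G|\,d\tau$. The function $l=\lambda-\int aG$ then satisfies $\dot l\le C-l^2/2$. A large positive value would blow up in a short backward time, and a large negative value in a short forward time. So $\lambda$ is bounded.

The functions $X,Y,Z,KB,\dot H$ are bounded in $L^2$. Their equations give uniform bounds for $X$ and $K$, and then for $Z$ and $\dot H$.

Now $|\dot B|\le C(1+B)$, so a large value of $B$ persists on a unit interval. If $x$ is small, then $K\ge1/2$, and this contradicts the $L^2$ bound on $KB$. Otherwise $\ddot K+(\lambda-\rho)\dot K=x^2VK$ forces a zero of $K$, by Sturm comparison. Thus $B$ is bounded, and then so is $Y$.

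(b) Here $\tau$ ranges over $\mathbb R$. Take any sequence of points with $x/\alpha\to0$, possibly on different solutions. By (a), the translated orbits converge along a subsequence to a bounded entire orbit with $x=0$, $K=1$ and $0\le\rho\le1$. On it,

$$\ddot f+(\lambda+\rho)\dot f=(1+\rho^2+aU)f\quad(f=X,Z),\qquad \ddot H+(\lambda+\rho)\dot H=2H .$$

Comparison with small multiples of $\cosh\gamma\tau$, for small $\gamma>0$, gives $X=Z=H=0$. Hence $Y=B=0$. Then $2\dot\rho=1-\rho^2$, which forces $\rho\equiv1$ and $\lambda\equiv0$.

After eliminating $\lambda$, this point is a hyperbolic equilibrium. Its eigenvalues are $1$ (four times, semisimple), $-2$ (three times) and $-1$. For $x\le\alpha x_c$ every solution therefore lies on the local unstable manifold. There $X,Y,Z,B,H,\dot H=O(x)$ and $1-\rho=O(x^2)$ in the rescaled variables. ∎

**Proposition 3.** A nodeless solution with $x_1>0$ has one of two behaviours at $x_1$.

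- *Non-degenerate:* $T$ is bounded, $aU$ has a limit less than $1$, $N\ge c(x-x_1)$ and $\lambda\to\infty$.
- *Degenerate:* the solution is an NA black hole with the properties in Theorem 1(a).

*Proof.* Work near $x_1$. Put $\varepsilon=x-x_1$ and $I=\int_{x_1}^xA\le\varepsilon A$. We have $N\le\varepsilon/x$. Eq. (6) gives $a\int_{x_1}^x AU\le I$, so $\int_{x_1}^x A(1+K^4)\le CI$.

*The fluxes.* Let $\Phi=ANK'$ and $\Psi=x^2ANH'$. Both $\Phi'$ and $|\Psi'|$ are at most $CA(1+K^4)$, so $\Phi$ and $\Psi$ have limits at $x_1$, possibly $+\infty$ for $\Phi$. Since $(\Phi^2+\Psi^2)/N\le C\Theta$ is integrable and $1/N$ is not, both limits vanish.

We shall use the following fact twice.

(★) If $V\le0$ wherever $K<1$ near $x_1$, then $\liminf_{x\downarrow x_1} K>0$.

Otherwise there are points arbitrarily near $x_1$ with $K<1$ and $\Phi>0$. As $x$ decreases from such a point, $K$ decreases and $\Phi$ does not. This contradicts $\Phi(x_1+)=0$.

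If $J(x_1+)>0$, then $B^2\ge c/\varepsilon$. By (★), $K^2B^2\le\Theta$ is then not integrable, which is impossible. Hence $J(x_1+)=0$ and $J\le CI$.

By (12), $\sigma=k(x_1+)$ exists. It is nonnegative because $A^2N$ is positive and tends to zero.

*Case $\sigma>0$.* Here $A^2N\ge cI$, so $B^2\le CI$ and $|\Phi|+|\Psi|\le CI$. Consequently $\Theta\le C\varepsilon(1+U)$, and $2k/x\le2A$ near $x_1$. Thus $A(x_1+)>0$ and $N\ge c\varepsilon$. It follows that $K'$, $H'$ and $T$ are bounded, and $aU\to1-2\sigma/[x_1A(x_1+)]$. Finally $\lambda=k/(xA\rho)\to\infty$.

*Case $\sigma=0$.* From $k'\le aA(\Theta+U)\le2k/x+2aAU$, Gronwall's inequality gives $k\le CI$. Therefore

$$n'\le N+\frac{2k}{xA}\le C\varepsilon,\qquad N\le C\varepsilon^2 ,$$

and $\tau\to-\infty$ at $x_1$. By Lemma 2(a), the limit orbits are bounded entire solutions of (10) with $x=x_1$ and $\rho=0$.

On each limit orbit $\Theta=0$. So $K$ and $H$ are constant, $KB=0$, $aU=1$, and

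$$KV=0,\qquad H[K^2-bx_1^2(1-H^2)]=0,\qquad \dot\lambda=a(U_e-U_v)-\lambda^2 .$$

Boundedness of $\lambda$ requires $U_e\ge U_v$.

Suppose $K>0$. Then $B=0$, hence $Z=0$. The value $H=0$ would give $K=1$ and $U_e=0<U_v$. So $H>0$, and $w=K^2$ satisfies $w=1-x_1^2H^2=bx_1^2(1-H^2)$. This yields

$$x_1^2=1-\theta w,\qquad a=\frac{2(1-\theta w)}{1-\theta w^2},\qquad 2x_1^2(U_e-U_v)=(1-w)^2-s^2w^2 .$$

Thus $0<w\le1/(1+s)$. On this interval the expression for $a$ decreases strictly from $2$ to $1+s$. Solving for $w$ gives (5).

Suppose instead $K=0$. Then $H$ is $0$ or $1$. The set of limit points of $(K,H)$ is thus finite, and it is connected, so $(K,H)$ converges.

It remains to exclude $K\to0$. If $H\to0$, then $V<0$ near $x_1$. If $H\to1$, the limit orbits have $aU_e=1$ and $\dot\lambda=1-\lambda^2$, so $\lambda\le1$. Then $\dot B\ge Z-B$ with $Z$ constant, and boundedness gives $B\ge Z$. Therefore

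$$\limsup V\le1-2U_e=1-2/a<0 .$$

Both possibilities contradict (★). ∎

This proves Theorem 1(a).

For compactly supported $\varphi$, define $\mathcal H(\varphi)=\int A(N\varphi'^2+V\varphi^2)\,dx$. If $K>0$, then $\mathcal H(\varphi)=\int ANK^2[(\varphi/K)']^2dx\ge0$.

**Lemma 4.** The form $\mathcal H$ takes negative values in each of these cases:

(a) for the extremal RN solution with $a<\hat a(Q)$;

(b) for a solution with $0\le q\le Q<M$ and $J_\infty\ge1$.

*Proof.* (a) As $x\downarrow x_0$, we have $x_0^2N\sim(x-x_0)^2$ and $x_0^2V\to-(1-\alpha^2)(1+Q^2)$. This limit is below $-1/4$ exactly when $a<\hat a(Q)$, as in [4,6]. The constant $1/4$ in Hardy's inequality is sharp on every interval $(x_0,x_0+\delta)$, so a negative direction exists.

(b) Since $J\ge1-Q/x$ and $A\le1$, we have $V\le-2(M-Q)/x+o(1/x)$. Take $\varphi=\varphi_0(x/R)$ with $R$ large. ∎

### C. Extremal black holes

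We minimize

$$F=m(\infty)-a\omega Q$$

over configurations with $x_1\ge\xi$ and $Q\le\bar Q$. Here $\xi=0$, or $\xi=x_*$ when $a\ge1+s$. There are two cases:

- **(P)** $\bar Q=\infty$, $0\le\omega<1$ and $a<6/(4-\omega^2)$;
- **(C)** $0\le\bar Q\le2/3$, $\omega=1$ and $1+s\le a<\hat a(\bar Q)$.

*Step 1: normalization.* Replace $K$ by $|K|$, $H$ by $\min(|H|,1)$, and $q(x)$ by $\max(0,\inf_{y\ge x}q(y))$. By Lemma 1 this does not raise $F$. We may therefore assume $K\ge0$, $0\le H\le1$, and $q$ nonnegative and nondecreasing.

*Step 2: an upper bound on $F$ bounds $M$ and $Q$.* This is clear in case (C). In case (P), choose $R$ with $\eta=\sqrt{1-R^{-2}}>\omega$. For $y>x$,

$$\alpha^2q(x)^2(1/x-1/y)\le m(y)-m(x)<y-x_1 .$$

Hence $\alpha q(x)\le2x$ and $\alpha q(x_1+)\le x_1$. So the function

$$\Lambda=x(1-\rho)-\alpha^2\eta q+2R$$

is nonnegative at $\max(R,x_1)$. Beyond that point, (8) gives

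$$2\rho\Lambda'=m'-(1-\rho)^2-a\eta\rho q'\ge\alpha^2q^2/x^2-(1-\rho)^2 .$$

The right side is nonnegative wherever $\Lambda<0$. Thus $\Lambda\ge0$ out to infinity, where it yields $F\ge a(\eta-\omega)Q-4R$.

*Step 3: a minimizer exists.* Extend the mass functions $m_j$ of a minimizing sequence by $m_j=x$ inside their inner boundaries. By Helly's theorem, a subsequence converges almost everywhere to a nondecreasing right-continuous $m_0\le x$. Let $x_1\ge\xi$ be the largest point with $m_0(x_1)=x_1$.

On compact subsets of $(x_1,\infty)$ the $N_j$ are eventually bounded below. So a subsequence of the fields converges there, uniformly and weakly in $W^{1,2}$. Since $q'^2/4K^2=\sup_t(tq'-t^2K^2)$, lower semicontinuity gives the hypothesis of Lemma 1.

Charge escaping to infinity cannot lower the limit. Indeed, by (8),

$$F_j\ge m_j(R)-a\omega q_j(R)-C/R$$

for large $R$. Letting $j\to\infty$ and then $R\to\infty$ shows that Lemma 1 produces a minimizer.

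*Step 4: the minimizer has $K\not\equiv0$.* If $K\equiv0$, then $q$ is constant and $m(\infty)\ge x_1+\alpha^2(1+Q^2)/x_1$. So

$$F\ge F_{RN}:=\min_{0\le Q\le\bar Q}\big[2\alpha\sqrt{1+Q^2}-a\omega Q\big].$$

The minimum is attained at $Q_1=\alpha\omega/\sqrt{1-\alpha^2\omega^2}$ in case (P). It is attained at $Q_1=\bar Q$ in case (C), because $\bar Q<\alpha$. In both cases our hypothesis is $a<\hat a(Q_1)$.

Take the extremal RN solution of charge $Q_1$, whose horizon satisfies $x_0\ge\xi$. Choose $\varphi$ with $\mathcal H(\varphi)<0$ by Lemma 4(a). Keeping $x_1=x_0$ and $H=1$, set

$$K=t\varphi,\qquad q=Q_1-2t^2\int_x^\infty\frac{J\varphi^2}N\,dy ,$$

where $J$ and $N$ are those of the RN solution. Eq. (7) and an integration by parts give $\Delta F=at^2\mathcal H(\varphi)+O(t^4)$.

For small $t$ this is a configuration: $\Delta n\ge0$ below and above the support of $\varphi$, and $\Delta n=O(t^2)$ on it. Hence $\min F<F_{RN}$. This gives both $K\not\equiv0$ and $M<\alpha\sqrt{1+Q^2}$.

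*Step 5: the field equations.* For variations vanishing near $x_1$, Eq. (7) gives

$$\Delta m(\infty)=a\int A(\Delta U+\tilde N\Delta T)\,dx .$$

First vary $K$ to $K+t\varphi$ with $t,\varphi\ge0$. The term $q'^2/4K^2$ can only decrease, so, weakly,

$$(ANK')'\le AK\big[(K^2-1)/x^2+H^2\big].$$

The strong maximum principle gives $K>0$.

All variations are now differentiable. They yield (2) and $J'=Aq/x^2$, with $J:=ANq'/2K^2\ge0$. The minimizer is therefore a smooth nodeless solution.

Varying $q(\infty)$ gives $J_\infty\le\omega$, with equality if $Q<\bar Q$. In case (P) we obtain $J_\infty=\omega$. In case (C), Eq. (9) and Lemma 4(b) give $J_\infty<1$, and so $Q=\bar Q$.

*Step 6: the inner boundary.* Suppose it is a non-degenerate horizon with $x_1>\xi$. Extend the fields by constants to a slightly smaller inner radius. Since $aU<1$ there, the new $n$ is positive at $x_1$. Since $A(x_1+)>0$, Eq. (7) shows that the mass decreases, a contradiction.

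A non-degenerate horizon at $x_*$ is also impossible, because $aU\ge1$ there. By Proposition 3, the minimizer for $\xi=x_*$ is an NA black hole. This proves Theorem 1(b). ∎

By Lemma 2(b), the same argument shows that **the minimizer for $\xi=0$ is either regular or an NA black hole.**

### D. Bounds on the critical line

Keep the fields of a regular solution fixed and replace $a$ by $a(1+t)$. Eq. (7) gives $\Delta n\ge-tm\ge-tx$. So we still have a configuration for $0<t<\min N$, and $a(1+\min N)\le a_*$.

A configuration with $x_1=0$ obeys $x>a\int_0^xU_{\min}$. By (4),

$$a_*(b)\le\theta\Big/\Big(1-\frac{x^2}6+\frac{s^2}{2x^2}-\frac{4s}{3x}\Big)\qquad(s\le x\le1). \tag{13}$$

For $b\ge16$, the choice $x=(4s)^{1/3}$ gives the upper bound in Theorem 3(a). The choice $x=5/6$ gives

$$a_*(41)<1.497<\hat a(0),\qquad a_*(27)<1.597<\hat a(1/2). \tag{14}$$

For the lower bound let $1\le a<2$, and take

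$$q=0,\qquad K=\max(1-x^2/2,\,0),\qquad H^2=\frac{x^2}{s^2+x^2} .$$

Then $\int_0^\infty T\,dx/x=9/8$, so $e^{-9/4}\le A\le1$. For $x\ge\sqrt2$ we have $U\le3/8$, so $An$ increases. For $x\le\sqrt2$,

$$1-U\ge\frac{3x^2}8+\frac{s^2}{2(s^2+x^2)}-s^2 .$$

In this range (6) gives

$$\frac{An}x\ge e^{-9/4}\Big(\frac{x^2}8+\frac s{2x}\arctan\frac xs\Big)-(a-1+2s^2).$$

The first bracket is at least $cs^{2/3}$. So $n>0$ everywhere if $s$ is small and $a-1$ is a small multiple of $s^{2/3}$. This proves Theorem 3(a). ∎

### E. The approach to the critical solution

**Proof of Theorem 2(a).** By Lemma 2, the $m_j'$ are bounded on bounded sets and $N_j\ge1/2$ near the origin. Since the masses are bounded, a subsequence of the $N_j$ converges uniformly. The limit has a largest zero $x_1>0$.

On $(x_1,\infty)$, Lemma 2(a) gives locally smooth convergence, along a further subsequence, to a solution of finite mass and charge $Q'\le Q$. The limit has $K\ge0$ and $\mathcal H\ge0$, and $\lambda$ is bounded near $x_1$. Either $K>0$ or $K\equiv0$.

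If $K>0$, Proposition 3 shows that the limit is an NA black hole. The functions $q_j,J_j$ are nonnegative and nondecreasing, and their limits vanish at $x_*$. So they tend to zero uniformly on $[0,x_*]$.

If $K\equiv0$, then $\Psi=xA\rho\dot H$ vanishes at $x_1$, and $\Psi'\le0$. Since $H\le1=H(\infty)$, we get $H\equiv1$. The limit is an RN solution, and boundedness of $\lambda$ and $B$ makes it the extremal one of Sec. II. Lemma 4(a) gives $a\ge\hat a(Q')\ge3/2$.

In both cases the limit has $M>2/3\ge Q'$, so its $J_\infty$ is less than $1$ by Lemma 4(b). Since $0\le J_{j,\infty}-J_j(x)\le Q_j/x$, it follows that

$$\limsup J_{j,\infty}<1. \tag{15}$$

The mass bound makes the convergence of $A_j,N_j,H_j$ to $1$ at infinity uniform in $j$. So $V_j\ge c$ beyond a fixed radius, and the $K_j$ decay exponentially, uniformly in $j$. By (2) no charge escapes, and $Q'=Q$. ∎

**Proof of Theorem 2(b).** Write $\bar Q$ for the prescribed charge. Let $f,g\ge0$ be continuous on $[0,\infty)$ and vanish at infinity, with $\sup g<1$. On the fixed background $A=e^{-f}$, $N=1-g$, minimize

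$$E-q(\infty),\qquad E=\int_0^\infty A(U+NT)\,dx,$$

subject to $q(\infty)\le\bar Q$.

Steps 1, 3 and 5 above give a minimizer solving (2). It has $K>0$, since $K\equiv0$ has infinite energy. Also $0\le J\le J_\infty\le1$, with $J_\infty=1$ unless $q(\infty)=\bar Q$. The normalized minimizer is unique, by strict convexity in $(K^2,q,H^2)$. Comparison with a fixed neutral trial function gives $E\le C$, independently of the background. Define

$$\mathcal M(f,g)=\Big(\int_x^\infty T\,\frac{dy}y,\ \ \frac1x\int_0^x(U+NT)\,dy\Big).$$

*The map $\mathcal M$ is continuous and compact in the supremum norm, on each set where $A,N\ge c$.* At infinity both components are $O(1/x)$. On compact subsets of $(0,\infty)$, Eqs. (2) make the fields and the fluxes $\Phi,\Psi,J$ bounded and equicontinuous.

Near the origin, the energy bound gives $|K-1|\le C\sqrt x$. Put

$$W=U+NT-U_v,\qquad D=(K-1)\Phi+\tfrac12(H\Psi+qJ).$$

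Eqs. (2) and the Cauchy–Schwarz inequality give, uniformly as $x\to0$,

$$D'=(1+o(1))AW+O(x^2),\qquad |D|\le(1+o(1))\,xAW/\sqrt8 .$$

Since $D'$ and $D/x$ are integrable, $D(0+)=0$. On a fixed interval next to the origin, $(D/x^2)'\ge-C$. Hence $D\le Cx^2$ and $\int_0^x(U+NT)\le Cx^2$. This gives equicontinuity at the origin, and compactness follows.

If the backgrounds converge, every limit of the minimizers is a minimizer for the limiting background. Uniqueness then gives continuity.

*Fixed points.* A solution of $(f,g)=a\mathcal M(f,g)$ with $0<a<2$ solves (1) and (2). It is regular by Lemma 2(b). By Theorem 3(a) there is none at $a=a_*(b)$.

We use the Leray–Schauder alternative [14]. Let $\Omega$ be a bounded relatively open neighbourhood of $0$ in a closed cone, and let $\mathcal M$ map $\bar\Omega$ continuously and compactly into the cone. Then either $u=a_*\mathcal M(u)$ has a solution in $\bar\Omega$, or $u=a\mathcal M(u)$ for some $u\in\partial\Omega$ and $0<a<a_*$.

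Apply this to $\Omega=\{\min A>c,\ \min N>c\}$ and let $c\to0$. We obtain regular nodeless solutions with $a_j<a_*$ and $\min(A_j,N_j)\to0$.

By (12), $M=a\int AG\le aE\le Ca$. Together with Lemma 2(b), this gives

$$-\ln A(0)\le C+\frac{C\alpha}{\min N},\qquad 1-\min N\le\max(\tfrac12,\,C\alpha).$$

So $\min N_j\to0$, the $a_j$ stay away from zero, and the masses are bounded.

Part (a) applies to a subsequence. By (15), $Q_j=\bar Q$ for large $j$. The RN limit would require $a\ge\hat a(\bar Q)>a_*$, so the limit is an NA black hole. The explicit ranges of $b$ follow from (14) and the monotonicity of $a_*$ and $\hat a$. ∎

### F. Large Higgs mass

It remains to show that the minimizer with $\xi=0$ is regular for all $a<a_*$. The main step is to steer a horizon-free configuration to the horizon values (5).

**Lemma 5.** There is an absolute constant $a_1\in(1,5/4)$ with the following property. Suppose $1+s\le a\le a_1$ and there is a configuration with $x_1=0$. Then there are neutral fields on $(0,x_*]$ with $n>0$ throughout and $(K,H)(x_*)=(K_*,H_*)$.

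*Proof.* Take $q=0$ and $K,H\ge0$, and put $\kappa=a-1\ge s$. The equation $aU_{\min}(x_*)=1$ gives

$$x_*^2+s^2/x_*^2\le2\kappa .$$

Hence $K_*^2,H_*^2\ge1-2\kappa$, and the horizon values $U_e^*,U_v^*$ are at most $\kappa$. For $x\le x_*$ put

$$d=\ln\frac{x_*}x,\qquad u=\frac{K^2-K_*^2}x,\qquad v=\frac{x(H^2-H_*^2)}s,\qquad P=u^2+v^2 .$$

Expanding the quadratic polynomial $U$ gives the identity

$$U-\frac1a=U_e^*(e^{2d}-1)+U_v^*(e^{-2d}-1)+2\sinh d\,\Big(\frac{sK_*^2}{x_*}v-x_*H_*^2u\Big)+\frac P2+suv .$$

Thus, for $0\le d\le L$,

$$P/4-C_L\kappa d\le U-1/a\le P+C_L\kappa d. \tag{16}$$

Let $\delta$ be a small absolute constant, fixed below, and set $L=2/\delta$. Choose $a_1$ so that $C_L\kappa\le\delta^3e^{-L}$ and $2\kappa e^{2L}\le1$. Constants $C$ in the rest of this proof are absolute.

Set $\tau=0$ at $x_*$. Choose $\tau_0\le0$ to maximize $\rho e^{\delta\tau}$ on $(-\infty,0]$. Write $r$, $x_b$ and $n_b=x_br^2$ for the values of $\rho$, $x$ and $n$ at $\tau_0$. For all $\tau\le0$,

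$$\rho\le re^{-\delta(\tau-\tau_0)} .$$

On $[\tau_0-1,0]$ it follows that $\rho\le2r$ and $d=\int_\tau^0\rho\le2r/\delta\le L$. Also $\rho(\tau_0-1)-r\le2\delta r$.

Integrate (11) over $[\tau_0-1,\tau_0]$ and use (16). This gives $\int(\Theta+P)\,d\tau\le C\delta r$. If $[x_a,x_b]$ is the corresponding interval in $x$, we obtain

$$\int_{x_a}^{x_b}(NT+P)\,dx\le C\delta n_b,\qquad \int_{x_a}^{x_*}C_L\kappa d\,dx\le C\delta n_b. \tag{17}$$

Since $n'\le aC_L\kappa d$, we also have $n\ge(1-C\delta)n_b$ on $[x_a,x_b]$.

Let $\chi$ equal $1$ before $x_a$, equal $0$ after $x_b$, and be linear in $\tau$ between them. Define

$$\tilde K=K_*+\chi(K-K_*),\qquad \tilde H=H_*+\chi(H-H_*).$$

On $[x_a,x_b]$ we have $\tilde P\le P$ and $s/x\le1$. Therefore

$$\Delta U\le P+2C_L\kappa d,\qquad N\tilde T\le C(NT+P).$$

By (7) and (17), $\tilde n\ge(1-C\delta)n_b$ there.

On $[x_b,x_*]$ the new fields are constant, so $\tilde n'\ge-aC_L\kappa d$. The further loss is at most $C\delta n_b$. For $\delta$ small enough, $\tilde n>0$ on $(0,x_*]$. ∎

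**Proof of Theorem 3(b).** By part (a), we can choose $b_0$ so that $1+s<a_*(b)<a_1$ for $b\ge b_0$. Part (a) also gives non-existence for $a\ge a_*$.

Let $a<a_*$. Then $a<3/2$, so the upper bounds on $a$ in cases (P) and (C) hold. Suppose the minimizer with $\xi=0$ is an NA black hole. Then $a\ge1+s$, and Lemma 5 supplies an interior with $\tilde n(x_*)>0$.

Take $y>x_*$. On a fixed short interval below $x_*$, add linear functions to the interior fields, vanishing at its left end, so that at $x_*$ they equal the black hole's values $(K,q,H)(y)$. Keep the fields constant on $[x_*,y]$, and follow the black hole beyond $y$.

As $y\downarrow x_*$ the modification tends to zero, by Theorem 1(a). The kinetic term for $q$ causes no difficulty, since $K_*>0$. So $\tilde n$ stays positive and $\tilde n(y)$ stays bounded below, while the black hole has $n(y)\to0$.

For $y$ near $x_*$, Eq. (7) gives $\Delta F=-A(y)\Delta n(y)<0$. This contradicts minimality, so the minimizer is regular.

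Finally, let $a\uparrow a_*$ at fixed $Q$. The masses are bounded by Step 4, and $\min N\le a_*/a-1\to0$. Since $a_*<3/2\le\hat a(Q)$, Theorem 2(a) gives an NA limit. ∎

## IV. Conclusion

We have proved that gravitating dyons undergo the Lue–Weinberg bifurcation, in a range that includes the main numerical example of [9]. Three points should be noted.

(i) The NA horizon is electrically neutral and is fixed by $a$ and $b$ alone. The ratio plotted in [9] is therefore $x_*/(\alpha\sqrt{1+Q^2})$, with $x_*$ given by (5). For $b=50$, $\alpha=0.83175$ and $Q=1/2$ this formula gives $0.795$, the value reported there.

(ii) Charge favours the NA type in two precise ways. The RN ending is excluded below $\hat a(Q)$, which increases with $Q$. The construction of NA black holes, which covers $1+1/\sqrt b\le a<3/2$ for $Q=0$, extends to all of $1+1/\sqrt b\le a<2$ once charge is allowed.

(iii) For large $b$ the boundary of the existence domain is exactly $a=a_*(b)$, for every $J_\infty\in[0,1)$. This establishes in that regime the charge independence observed in [9]. It also fixes the exponent $1/3$ of the power law noticed in [7].

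The constant $b_0$ has not been computed, and our estimates would make it very large. The values $27$ and $41$ are sufficient conditions, to be compared with the numerical estimates $18.7$ and $26.7$ of [9]. We make no claim about charge independence in the RN regime, about uniqueness of the solutions, or about their smooth extension through the horizon.
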